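\documentclass[a4paper,11pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage[left=1.35in,right=1.35in]{geometry}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\E}[1]{{\rm E}(#1)}
\newcommand{\Ex}[1]{{\rm E}'(#1)}
\newcommand{\e}{{\rm e}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subset}

\title{Local compactness and dimension of injective hulls\\
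of graphs and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lang proved that the injective hull of a connected locally finite graph with
stable intervals is a proper, locally finite polyhedral complex. We replace
stability by a condition that is necessary and sufficient: for every~$k$ there
are only finitely many cones of defect~$k$ at a base point. For a Cayley graph
this says that, for every~$k$, the words exceeding geodesic length by at
most~$k$ form a regular language. No bounded range of~$k$ suffices. In
particular, a group with finitely many cone types may have a hull that is
neither locally compact nor locally finite dimensional. We also characterize
the graphs whose hull is polyhedral with finite dimensional balls. Finally we
settle a question left open by Lang, by giving a word metric on
$F_2\times F_2\times\Z^2$ with stable intervals and infinite dimensional hull.
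\end{abstract}


\section{Introduction}

Every metric space $X$ has an {\em injective hull} $\e\colon X\to\E X$, a
smallest isometric extension in which it is possible to extend all
$1$-Lipschitz maps from subspaces (Isbell~\cite{Isb}, Dress~\cite{Dre}). The
hull is complete, geodesic and contractible, and isometries of $X$ extend to
it. It is often very large, however, even if $X$ is a Cayley graph.

By a {\em graph} we mean the vertex set of a connected graph with the path
metric. Let $I(x,y)$ be the set of points $v$ with $d(x,v)+d(v,y)=d(x,y)$. A
graph has {\em $\beta$-stable intervals} if $I(x,y)$ and $I(x,y')$ are at
Hausdorff distance at most $\beta$ whenever $d(y,y')=1$.
Lang~\cite[Theorem~1.1]{Lan} showed that the hull of a locally finite graph
with this property is proper (closed balls are compact) and is a locally
finite polyhedral complex, with finitely many isometry types of cells in each
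dimension. This has remained the standard criterion for properness;
see~\cite[Theorem~3.9]{Hae}, and~\cite{CCGHO} for applications to weakly
modular graphs and Helly groups. In a continuous setting,
Biswas~\cite[Theorems~1.1 and~1.9]{Bis} obtained a second sufficient condition:
$X$ is proper, geodesic and geodesically complete, and the Gromov product
extends continuously to a compactification, becoming infinite exactly on the
diagonal of the boundary.

In this paper we determine precisely when the conclusions of Lang's theorem
hold. For $x,y,z\in X$ put
\[
\gp xy_z:=d(x,z)+d(z,y)-d(x,y),
\]
which is twice the Gromov product. For an integer $k\ge0$ define
\[
C_k(x,z):=\{y\in X:\gp xy_z\le k\},\qquad
\cC_k(z):=\{C_k(x,z):x\in X\}.
\]
We call $C_k(x,z)$ a {\em cone of defect~$k$}. For $k=0$ these are the cones of
Cannon~\cite{Can} and of~\cite{Lan}. The polyhedral structure meant below is
always the canonical one, recalled in Section~\ref{Sect:hull}.

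\begin{Thm}\label{Thm:proper}
Let $X$ be a metric space with integer valued metric, and let $z\in X$. For
$r>0$, the closed ball of radius $r$ about $\e(z)$ in $\E X$ is compact if and
only if $\cC_k(z)$ is finite for all $k<2r$. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\cC_k(z)$ is finite for every $k$;
\item[\rm(2)] $\E X$ is proper;
\item[\rm(3)] $\E X$ is a locally finite polyhedral complex.
\end{enumerate}
In this case the $n$-cells are isometric to injective polytopes in
$l^n_\infty$, and if $X$ is a graph they fall into finitely many isometry types
for every $n$.
\end{Thm}

For locally finite graphs, stability of intervals implies~(1), and the converse
fails already for Cayley graphs (Remark~\ref{Rem:stable} and
Example~\ref{Expl:elder}). A version of the first assertion for arbitrary
metric spaces is given in Proposition~\ref{Prop:ball}.

The polyhedral structure can be separated from local compactness. A
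{\em $k$-ladder} at $z$ is a finite or infinite sequence of pairs
$(x_1,y_1),(x_2,y_2),\dots$ in $X$ such that
\[
\gp{x_i}{y_j}_z\ge k\quad\text{for all $i,j$,}
\]
with equality for $i=j$ and strict inequality for $i<j$.

\begin{Thm}\label{Thm:ladder}
For a locally finite graph $X$ and $z\in X$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] for every $k$, the $k$-ladders at $z$ have bounded length;
\item[\rm(2)] $\E X$ is a polyhedral complex in which every bounded set lies in
a finite dimensional subcomplex.
\end{enumerate}
In this case there are finitely many isometry types of $n$-cells for every $n$.
\end{Thm}

Now let $\Gam_S=(\Gam,d_S)$ be a group with the word metric of a finite
generating set~$S$. The {\em defect} of a word $w$ over $S\cup S^{-1}$ is its
length minus $d_S(1,\bar w)$, where $\bar w\in\Gam$ is the element it
represents. Let $\cL_k$ be the language of words of defect at most~$k$. The
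next result extends the first part of~\cite[Theorem~1.4]{Lan} to all groups
with proper hull.

\begin{Thm}\label{Thm:groups}
The closed ball of radius $r>0$ about $\e(1)$ in $\E{\Gam_S}$ is compact if and
only if $\cL_k$ is regular for all $k<2r$. Thus $\E{\Gam_S}$ is proper if and
only if every $\cL_k$ is regular. In this case $\Gam$ acts properly by cellular
isometries on $\E{\Gam_S}$, and the barycentric subdivision is a locally finite
model for the classifying space for proper actions.
\end{Thm}

Regularity of languages of quasigeodesics with a multiplicative error is known
to characterize hyperbolic groups~\cite{HolR,HugNS}. Theorem~\ref{Thm:groups}
gives a geometric meaning to the purely additive case. For $k=0$ it says that
$\Gam_S$ has finitely many cone types if and only if $\E{\Gam_S}$ is locally
compact at the points of $\e(\Gam)$. One would like this classical condition to
imply properness. The example of a hull that is not locally compact
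in~\cite[Example~6.4]{Lan} has infinitely many cone types and is consistent
with this hope. Nevertheless the implication is false, and it cannot be
repaired by adding finitely many further languages.

\begin{Thm}\label{Thm:sharp}
For every $k\ge0$ there is a free product $\Gam$ of $\Z^3$ with a free group,
and a finite generating set $S$, such that $\cL_0,\dots,\cL_k$ are regular but
$\E{\Gam_S}$ is neither locally compact nor locally finite dimensional.
\end{Thm}

Finally, the hull of a hyperbolic group is finite dimensional, and
in~\cite[Section~6]{Lan} it is left open whether a group with stable intervals
can have an infinite dimensional hull. It can, even under the stronger
falsification by fellow traveller (FFT) property of Neumann and
Shapiro~\cite{NeuS}.

\begin{Thm}\label{Thm:dim}
The group $\Gam=F_2\times F_2\times\Z^2$ has a finite generating set $S$ with
the FFT property, and hence with stable intervals, such that $\E{\Gam_S}$ is
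infinite dimensional. For every odd $L\ge1$, the ball of radius $L+\frac32$
about $\e(1)$ contains an isometric copy of the unit cube of $l^n_\infty$,
where $n=4\cdot3^{L-1}$.
\end{Thm}

For groups with stable intervals, \cite[Proposition~5.12]{Lan} bounds the
dimension of the $r$-ball by an exponential function of $r$. So this type of
growth is attained. The last two theorems concern particular generating sets.
We do not decide whether such behaviour can occur for all generating sets of a
group that has stable intervals, or finitely many cone types, for one of them.

Section~\ref{Sect:hull} collects the facts quoted from~\cite{Lan}.
Section~\ref{Sect:cones} relates cones and ladders to the hull, and
Section~\ref{Sect:per} contains the construction behind
Theorem~\ref{Thm:sharp}. The theorems are proved in Section~\ref{Sect:proofs}.


\section{Injective hulls}\label{Sect:hull}

We use the model of~\cite[Section~3]{Lan}. The space $\E X$ consists of all
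$f\colon X\to\R$ with
\begin{equation}\label{eq:extr}
f(x)=\sup_{y\in X}\,(d(x,y)-f(y))\quad\text{for all $x\in X$},
\end{equation}
and carries the supremum metric. The embedding is $\e(z)=d_z:=d(z,\cdot)$, and
$\|f-d_z\|_\infty=f(z)$ for $f\in\E X$. The hull is {\em hyperconvex}: closed
balls $B(f_i,r_i)$ with $r_i+r_j\ge\|f_i-f_j\|_\infty$ for all $i,j$ have a
common point.

\begin{Prop}[{\cite[Proposition~3.5]{Lan}}]\label{Prop:sub}
Let $\emptyset\ne Z\sub X$. There is an isometric embedding
$h\colon\E Z\to\E X$ with $h(g)|_Z=g$ for all $g$. For $g\in\E Z$ and
$f\in\E X$ there is also $g'\in\E X$ with $g'|_Z=g$ and
$\|g'-f\|_\infty=\|g-f|_Z\|_\infty$.
\end{Prop}

Suppose that $f(x)+f(y)\ge d(x,y)$ for all $x,y\in X$, and let $A(f)$ be the
set of pairs $\{x,y\}$, possibly with $x=y$, for which equality holds. If these
pairs cover $X$, then $f\in\E X$. The set of such functions is denoted $\Ex X$.
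For $f\in\Ex X$, a connected component of the graph $(X,A(f))$ is {\em even} if
it is bipartite, and $\rk(f)$ is the number of even components. The {\em cell}
of $f$ is
\[
P(f):=\{g\in\Ex X:A(f)\sub A(g)\}.
\]
We say that $\E X$ is a polyhedral complex if $\Ex X=\E X$, all ranks are
finite, and the cells form a polyhedral structure. It is locally finite if
every point has a neighborhood meeting only finitely many cells.

\begin{Thm}[{\cite[Theorems~4.3 and~4.5]{Lan}}]\label{Thm:lang}
Let the metric of $X$ be integer valued.
\begin{enumerate}
\item[\rm(1)] If $f\in\Ex X$ has finite rank $n$, then $P(f)$ is a convex
polytope, isometric to an injective $n$-dimensional polytope in $l^n_\infty$.
Its relative interior is $\{g\in\Ex X:A(g)=A(f)\}$.
\item[\rm(2)] If $\rk$ is bounded on every bounded subset of $\Ex X$, then
$\E X$ is a polyhedral complex. If moreover $X$ is a graph, there are finitely
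many isometry types of $n$-cells for every $n$.
\end{enumerate}
\end{Thm}

For an integer valued metric, $f(y)\equiv-f(x)$ modulo $\Z$ whenever
$\{x,y\}\in A(f)$. Modulo $\Z$, therefore, $f$ takes at most two values on each
even component and only the values $0,\frac12$ on the others. As in the proof
of~\cite[Theorem~4.5]{Lan}, we get for $f\in\Ex X$
\begin{equation}\label{eq:values}
|f(X)\bmod\Z|\le2\rk(f)+2.
\end{equation}


\section{Cones and ladders}\label{Sect:cones}

Fix $z\in X$ and write $\gp xy$ for $\gp xy_z$. Let $B_r$ be the closed ball of
radius $r$ about $\e(z)$ in $\E X$. To a function $f$ we associate
$u_f:=d_z-f$; a similar normalization is used on the boundary in~\cite{Bis}.
The inequality $f(x)+f(y)\ge d(x,y)$ then reads
\begin{equation}\label{eq:u}
u_f(x)+u_f(y)\le\gp xy,
\end{equation}
with equality exactly for $\{x,y\}\in A(f)$. If $f\in B_r$, then $|u_f|\le r$.
The following duality shows that $B_r$ depends on the products only up to the
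level~$2r$, and that it determines them up to this level.

\begin{Prop}\label{Prop:ball}
Let $X$ be any metric space and $r>0$. Put $K(x,y):=\min\{\gp xy,2r\}$ and
$\vartheta(x,x'):=\sup_{y\in X}|K(x,y)-K(x',y)|$. Then
\begin{equation}\label{eq:dual}
\vartheta(x,x')=\sup_{f\in B_r}|u_f(x)-u_f(x')|,
\end{equation}
and $B_r$ is compact if and only if the pseudometric space $(X,\vartheta)$ is
totally bounded.
\end{Prop}

\begin{proof}
For $f\in B_r$, equation~\eqref{eq:extr} says that
$u_f(x)=\inf_y(\gp xy-u_f(y))$. Since $2r-u_f(y)\ge r\ge u_f(x)$, it follows
that
\[
u_f(x)=\inf_{y\in X}\,(K(x,y)-u_f(y)).
\]
Hence $|u_f(x)-u_f(x')|\le\vartheta(x,x')$. Next we claim that
\[
K(x,y)=\max_{f\in B_r}\,(u_f(x)+u_f(y)).
\]
The inequality $\ge$ was just seen. Put $t:=\frac12K(x,y)$. By hyperconvexity,
the balls about $\e(z),\e(x),\e(y)$ with radii $t$, $d_z(x)-t$, $d_z(y)-t$ have
a common point $f$. Then $f\in B_r$ and $u_f(x),u_f(y)\ge t$, which proves the
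claim. The claim gives the remaining inequality in~\eqref{eq:dual}.

The ball $B_r$ is complete, and $f\mapsto u_f$ is isometric. If $(X,\vartheta)$
is totally bounded, then so is the family of functions $u_f$, $f\in B_r$, since
they are uniformly bounded and $1$-Lipschitz for $\vartheta$. Thus $B_r$ is
compact. Conversely, suppose that $B_r$ is compact. The functions
$f\mapsto u_f(x)$ on $B_r$, for $x\in X$, are uniformly bounded and
$1$-Lipschitz, so they form a totally bounded family. By~\eqref{eq:dual},
$(X,\vartheta)$ is totally bounded.
\end{proof}

From now on the metric of $X$ is integer valued.

\begin{Lem}\label{Lem:cells}
Let $r>0$, and write $x\sim x'$ if $C_k(x,z)=C_k(x',z)$ for all $k\le2r$.
Suppose that there are $N<\infty$ equivalence classes. Then
$\rk(f)\le\frac12N$ for all $f\in B_r\cap\Ex X$, and at most $2^{N(N+1)/2}$
different sets $A(f)$ occur for $f\in B_r$.
\end{Lem}

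\begin{proof}
Let $f\in B_r$, $\{x,y\}\in A(f)$, and $x'\sim x$. Since
$\gp xy=u_f(x)+u_f(y)\le2r$, we have $\gp{x'}y=\gp xy$. Furthermore
$\vartheta(x,x')=0$, so $u_f(x')=u_f(x)$ by~\eqref{eq:dual}. Hence
$\{x',y\}\in A(f)$. Thus $A(f)$ is determined by a graph with loops on the set
of classes. If $f\in\Ex X$, then equivalent points have a common neighbor in
$(X,A(f))$, so each of the two sides of an even component is a union of
classes.
\end{proof}

\begin{Rem}\label{Rem:stable}
Let $X$ be a locally finite graph with $\beta$-stable intervals.
By~\cite[Lemmas~5.8 and~5.11]{Lan}, every $\cC_0(v)$ is finite, and $I(x,y)$
meets the ball $B(z,\beta\gp xy)$. So $y\in C_k(x,z)$ if and only if there is
$v\in B(z,\beta k)$ with $y\in C_0(x,v)$ and
\[
(d(x,z)-d(x,v))+(d(y,z)-d(y,v))\le k.
\]
Hence $C_k(x,z)$ is determined by the cones $C_0(x,v)$ and the integers
$d(x,z)-d(x,v)$ for $v\in B(z,\beta k)$. It follows that $\cC_k(z)$ is finite.
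In this way Theorem~\ref{Thm:proper} contains~\cite[Theorem~1.1]{Lan}.
\end{Rem}

The next two lemmas pass from cells to ladders and back.

\begin{Lem}\label{Lem:to-ladder}
Let $r,n\ge1$ be integers. If $f\in B_r\cap\Ex X$ and $\rk(f)\ge(2r+1)^2n$,
then there is a $k$-ladder of length $n$ at $z$, for some $k\le2r$.
\end{Lem}

\begin{proof}
Choose an edge $\{x,y\}\in A(f)$ in each even component. Each of the integers
$\gp xy$ and $\lfloor u_f(x)\rfloor$ has at most $2r+1$ possible values. So
there are $n$ edges $\{x_i,y_i\}$ with the same value $k=\gp{x_i}{y_i}$ and the
same $\lfloor u_f(x_i)\rfloor$. Number them so that
$u_f(x_1)\ge\dots\ge u_f(x_n)$. For $i\ne j$ we have $\{x_i,y_j\}\notin A(f)$,
and therefore
\[
\gp{x_i}{y_j}>u_f(x_i)+u_f(y_j)=k+u_f(x_i)-u_f(x_j).
\]
The right side is at least $k$ if $i<j$, and it always exceeds $k-1$.
\end{proof}

For $1\le n\le\infty$, let $\Sigma_n$ be the set of non-increasing sequences of
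length $n$ in $[0,1]$, with the supremum metric.

\begin{Lem}\label{Lem:from-ladder}
Let $X$ be a locally finite graph.
\begin{enumerate}
\item[\rm(1)] If there are arbitrarily long $k$-ladders at $z$, then
$B_{k/2+1}$ contains functions with arbitrarily many values modulo $\Z$.
\item[\rm(2)] If there is an infinite $k$-ladder at $z$, then $\Sigma_\infty$
embeds isometrically in $\E X$.
\end{enumerate}
\end{Lem}

\begin{proof}
In a ladder the $x_i$ are distinct, and so are the $y_i$. Discard the boundedly
many pairs with a member in $B(z,k+1)$. By the pigeonhole principle we can then
pass to a ladder of length $n$, with $n$ arbitrarily large in case~(1) and
infinite in case~(2), such that the intervals $I(z,x_i)$ share a vertex at
distance $k+1$ from $z$, and so do the intervals $I(z,y_i)$. Then
\[
\gp{x_i}{x_j}\ge k+2,\qquad\gp{y_i}{y_j}\ge k+2\qquad\text{for all $i,j$.}
\]
In particular no $x_i$ equals a $y_j$. Let $Z$ be the set of all $x_i$ and
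$y_i$. For $t\in\Sigma_n$ define $g_t:=d_z-u$ on $Z$, where
\[
u(x_i):=\tfrac k2+t_i,\qquad u(y_i):=\tfrac k2-t_i.
\]
The sum $u(x_i)+u(y_j)$ is at most $k$ for $i\ge j$ and at most $k+1$ for
$i<j$. So~\eqref{eq:u} holds on $Z$, with equality for the pairs $\{x_i,y_i\}$.
Thus $t\mapsto g_t$ embeds $\Sigma_n$ isometrically in $\E Z$, and~(2) follows
from Proposition~\ref{Prop:sub}. For~(1), take distinct $t_i\in[0,1)$. By the
same proposition, $g_t$ extends to an element of $B_{k/2+1}$.
\end{proof}


\section{Periodic graphs}\label{Sect:per}

Let $\Theta$ be a finite graph and $\Lam\sub\R^m$ a lattice. For each
$p\in\Theta$ let $T_p=-T_p$ be a finite subset of $\Lam\setminus\{0\}$, and
suppose that $T:=\bigcup_pT_p$ generates $\Lam$. The associated {\em periodic
graph} $Y$ has vertex set $\Theta\times\Lam$. It has {\em vertical} edges from
$(p,\xi)$ to $(q,\xi)$ for adjacent $p,q$, and {\em horizontal} edges of
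{\em type} $\tau$ from $(p,\xi)$ to $(p,\xi+\tau)$ for $\tau\in T_p$. A walk in
$\Theta$ {\em sees} $\tau$ if it visits a vertex $p$ with $\tau\in T_p$.

Put $D_{pq}(\xi):=d((p,0),(q,\xi))$, and let $\|\cdot\|$ be the norm whose unit
ball is the convex hull of $T$. There is a constant $c$ such that
\begin{equation}\label{eq:norm}
\|\xi\|\le D_{pq}(\xi)\le\|\xi\|+c.
\end{equation}
For the upper bound, write $\xi$ as a non-negative combination of $T$ with
coefficient sum $\|\xi\|$, round the coefficients down, and use a walk through
all of $\Theta$. The remainder lies in a fixed finite subset of $\Lam$.

Consider a path from $(p,0)$ to $(q,\xi)$ with $\ell$ vertical steps and
$n_\tau$ steps of type $\tau$. Then $\xi=\sum n_\tau\tau$, and the {\em defect}
$\ell+\sum n_\tau-D_{pq}(\xi)$ depends only on $p,q,\ell$ and the
multiplicities $n_\tau$. If $n_\tau\ge1$, a step of type $\tau$ can be deleted
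or repeated, translating the rest of the path. We say that $Y$ has
{\em property} $({\rm P}_k)$ if there is $N\ge1$ such that
\begin{equation}\label{eq:pump}
D_{pq}(\xi\pm\tau)=D_{pq}(\xi)\pm1
\end{equation}
whenever some path of defect at most $k$ from $(p,0)$ to $(q,\xi)$ has
$n_\tau\ge N$. Arguing with multiplicities in this way is familiar from the
treatment of virtually abelian groups in~\cite[Section~4]{NeuS}.

\begin{Lem}\label{Lem:pump}
If $Y$ has property $({\rm P}_k)$, then $\cC_j(z)$ is finite for all $j\le k$
and $z\in Y$.
\end{Lem}

\begin{proof}
For each $x\in Y$ choose a geodesic from $x$ to $z$. Record the
$\Theta$-coordinate of $x$, the number of vertical steps, and the numbers
$\min\{n_\tau,N\}$. By~\eqref{eq:norm} there are finitely many possible
records. Let $x,x'$ have the same record, and let $\gp xy_z\le k$. Append a
geodesic from $z$ to $y$ to the two chosen geodesics. The resulting paths have
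defects $\gp xy_z$ and $\gp{x'}y_z$. Their multiplicities differ only where
both are at least $N$. By repeating or deleting steps of the first path, one at
a time, we can make its multiplicities equal to those of the second.
By~\eqref{eq:pump} its defect never changes. So $\gp{x'}y_z=\gp xy_z$.
\end{proof}

Property $({\rm P}_k)$ will be checked as follows. We write $O(1)$ for
quantities bounded in terms of $Y$ and $k$. Let $w$ be a path of defect at most
$k$ from $(p,0)$ to $(q,\xi)$, with $n_\tau\ge N$. A {\em comparison geodesic}
is a geodesic $w'$ from $(p,0)$ to $(q,\xi')$, where
$\xi'\in\{\xi-\tau,\xi,\xi+\tau\}$. Its multiplicities are denoted $n'_\sigma$.
If every comparison geodesic has a step of type $\tau$, then deleting or
repeating this step gives~\eqref{eq:pump}.

Choose a facet $\Phi$ of the unit ball such that the linear function $\lambda$
with $\lambda|_\Phi=1$ satisfies $\lambda(\xi)=\|\xi\|$. Along both $w$ and
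$w'$, the length exceeds the total increase of $\lambda$ by $O(1)$. Since
$\lambda<1$ on the finite set $T\setminus\Phi$, we conclude that
\begin{equation}\label{eq:facet}
n_\sigma,n'_\sigma=O(1)\ \text{ for $\sigma\notin\Phi$},\qquad
\sum_{\sigma\in T\cap\Phi}(n_\sigma-n'_\sigma)\,\sigma=O(1).
\end{equation}
For large $N$ this forces $\tau\in\Phi$. If $T\cap\Phi$ is linearly
independent, it also gives $n'_\tau\ge N-O(1)>0$, and so~\eqref{eq:pump} holds.
In particular, {\em if $T\cap\Phi$ is linearly independent for every facet
$\Phi$, then $Y$ has property $({\rm P}_k)$ for all $k$.}

\begin{Expl}\label{Expl:elder}
Let $\Theta$ be an edge $\{p,q\}$, $\Lam=\Z^2$, $T_p=\{\pm e_1\}$ and
$T_q=\{\pm e_2\}$. Then $Y$ is the Cayley graph of Elder's
group~\cite{Eld} $\langle a,t\mid t^2=1,\ atat=tata\rangle$. By the above, all
$\cC_k(z)$ are finite, so Theorem~\ref{Thm:proper} shows that $\E Y$ is a
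proper polyhedral complex. As noted in~\cite[Example~5.10]{Lan}, intervals are
not stable. Indeed, $(p,ne_2)$ lies on a geodesic from $(p,0)$ to
$(p,ne_1+ne_2)$, but has distance at least $n$ from the unique geodesic from
$(p,0)$ to $(q,ne_1+ne_2)$.
\end{Expl}

We turn to the main construction. In Cannon's example of a virtually abelian
group whose geodesic language is not regular (see~\cite[Section~4]{NeuS}), the
distance depends on a comparison of two unbounded multiplicities. We arrange a
comparison of this kind that can be detected only by paths of large defect.

Let $\Lam:=\{\xi\in\Z^3:\xi_1+\xi_2+\xi_3\text{ even}\}$, and put
\begin{align*}
\alpha_1&:=(1,0,1), & \beta_1&:=(0,1,1), & \gamma_1&:=(2,2,0),\\
\alpha_2&:=(-1,0,1), & \beta_2&:=(0,-1,1), & \gamma_2&:=(2,-2,0).
\end{align*}
Let $T$ consist of these vectors and their negatives. It generates $\Lam$ and
is invariant under sign changes of the coordinates. Up to such changes, the
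facets of its convex hull are the following:
\[
\begin{array}{c|c}
\lambda & T\cap\Phi\\ \hline
\xi_3 & \alpha_1,\ \alpha_2,\ \beta_1,\ \beta_2\\
(\xi_1+\xi_3)/2 & \alpha_1,\ \gamma_1,\ \gamma_2\\
(\xi_2+\xi_3)/2 & \beta_1,\ \gamma_1,\ -\gamma_2\\
(\xi_1+\xi_2+3\xi_3)/4 & \alpha_1,\ \beta_1,\ \gamma_1
\end{array}
\]
The list is complete because every edge of one of these two squares and sixteen
triangles belongs to a second one. The only linear relation among the vertices
of the upper square is $\alpha_1+\alpha_2=\beta_1+\beta_2$.

Put $\psi(\xi):=\xi_3-|\xi_1|-|\xi_2|$. If $\xi\in\Lam$ and $\psi(\xi)\ge0$,
then
\begin{equation}\label{eq:decomp}
\xi=|\xi_2|\,\beta_j+\frac{\xi_3-|\xi_2|+\xi_1}2\,\alpha_1
+\frac{\xi_3-|\xi_2|-\xi_1}2\,\alpha_2,
\end{equation}
where $j=1$ if $\xi_2\ge0$ and $j=2$ otherwise. The coefficients are
non-negative integers with sum $\xi_3$. There is a similar expression in terms
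of $\beta_1,\beta_2$ and one $\alpha_i$.

Fix an integer $M\ge1$. To form $\Theta$, join two vertices $a_1,a_2$ by three
internally disjoint paths. Two of them have length $2M$ and midpoints
$b_1,b_2$. The third has length $2M+2$ and midpoint $b_1'$. For $i=1,2$, attach
a new leaf $a_i'$ to the neighbor of $a_i$ on the third path. The sets $T_p$
are specified as follows:
\[
\pm\alpha_i\ \text{at}\ a_i,a_i';\qquad
\pm\beta_1\ \text{at}\ b_1,b_1';\qquad
\pm\beta_2\ \text{at}\ b_2;\qquad
\pm\gamma_1,\pm\gamma_2\ \text{everywhere}.
\]
Let $Y_M$ be the resulting periodic graph.

\begin{Lem}\label{Lem:walks}
\begin{enumerate}
\item[\rm(1)] Suppose that $\{p,q\}\ne\{a_1',a_2'\}$. Let $c_{pq}$ be the least
length of a walk from $p$ to $q$ that sees both $\alpha$'s or both $\beta$'s.
Then $D_{pq}(\xi)\le\xi_3+c_{pq}$ whenever $\psi(\xi)\ge0$.
\item[\rm(2)] Among the walks between $a_1'$ and $a_2'$, the least length is
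$2M+2$, and it is attained by a walk that sees $\alpha_1,\alpha_2,\beta_1$. The
least length of one that sees $\beta_2$ is $2M+4$. Those that see both
$\beta$'s have length at least $4M+4$.
\end{enumerate}
\end{Lem}

\begin{proof}
For~(1), take a walk of length $c_{pq}$ as in the statement. Suppose that it
sees both $\beta$'s. Then it contains a subwalk between $b_2$ and one of
$b_1,b_1'$. In either case there is a shortest path between these two vertices
through $a_1$, and another through $a_2$. So for each $i$ some walk of length
at most $c_{pq}$ from $p$ to $q$ sees $\beta_1,\beta_2,\alpha_i$.

Suppose that it sees both $\alpha$'s. A visit to the leaf $a_i'$, other than at
an end of the walk, can be replaced by a visit to $a_i$. Since
$\{p,q\}\ne\{a_1',a_2'\}$, we may thus assume that there is a subwalk between
$a_1$ and $a_2$, between $a_1'$ and $a_2$, or between $a_1$ and $a_2'$. These
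pairs are at distances $2M$, $2M+2$ and $2M+2$. Each of them is joined by a
shortest path through $b_1$ and by another through $b_2$. So for each $j$ some
walk of length at most $c_{pq}$ from $p$ to $q$ sees
$\alpha_1,\alpha_2,\beta_j$. In both cases~\eqref{eq:decomp} or its counterpart
gives the bound.

Part~(2) follows from the distances $d(a_1',a_2')=2M+2$, $d(a_i',b_1')=M+1$,
$d(a_i',b_j)=M+2$, $d(b_1,b_2)=2M$ and $d(b_1',b_2)=2M+1$.
\end{proof}

\begin{Prop}\label{Prop:ym}
The graph $Y_M$ has property $({\rm P}_{2M-1})$ and contains an infinite
ladder.
\end{Prop}

\begin{proof}
Let $k=2M-1$, and let $w,\tau,\Phi$ be as in the discussion
of~\eqref{eq:facet}, with $N$ large. Triangular facets were dealt with there.
By the symmetry $\xi\mapsto-\xi$, we may assume that $\Phi$ is the upper
square. We may also assume that some comparison geodesic $w'$ has $n'_\tau=0$.
By~\eqref{eq:facet}, the vector $n-n'$ differs by $O(1)$ from a multiple of the
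relation $\alpha_1+\alpha_2=\beta_1+\beta_2$. Hence the vertex $\tau^*$ of the
square opposite to $\tau$ satisfies $n_{\tau^*}\ge N-O(1)$.

The function $\psi$ is superadditive and positively homogeneous. It vanishes on
the cones over the four edges of the square, and $\psi(\tau+\tau^*)=2$.
Therefore
\[
\psi(\xi')\ge2N-O(1)\quad\text{for $\xi'\in\{\xi-\tau,\xi,\xi+\tau\}$.}
\]
It follows that every comparison geodesic uses both $\alpha$'s or both
$\beta$'s. Otherwise, by~\eqref{eq:facet}, its endpoint $\xi'$ would be within
$O(1)$ of the cone over an edge. Note also that a path to $(q,\xi')$ has at
least $\xi_3'$ horizontal steps.

If $\{p,q\}\ne\{a_1',a_2'\}$, these facts and Lemma~\ref{Lem:walks}(1) give
$D_{pq}(\xi')=\xi'_3+c_{pq}$ for all three points $\xi'$.
Thus~\eqref{eq:pump} holds.

If $\{p,q\}=\{a_1',a_2'\}$, then $D_{pq}(\xi')\le\xi_3'+2M+4$ by
Lemma~\ref{Lem:walks}(2) and~\eqref{eq:decomp}. So a path from $(p,0)$ to
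$(q,\xi')$ that uses both $\beta$'s has defect at least $2M$. If $\tau$ is one
of the $\beta$'s, then $w$ is such a path. If $\tau$ is one of the $\alpha$'s,
then $w'$ is such a path. Both are impossible. This proves
$({\rm P}_{2M-1})$.

For $i,j\ge1$ put
\[
x_i:=(a_1',-3i\beta_2),\qquad y_j:=(a_2',3(j-1)\beta_1).
\]
The displacement from $x_i$ to $y_j$ is $\xi=(0,3(j-1-i),3(i+j-1))$, and
$\psi(\xi)\ge0$. We claim that
\[
d(x_i,y_j)=\begin{cases}
\xi_3+2M+2 & \text{if $i<j$,}\\
\xi_3+2M+4 & \text{if $i\ge j$.}
\end{cases}
\]
The first line and the upper bound in the second follow from
Lemma~\ref{Lem:walks}(2) and~\eqref{eq:decomp}. A path from $x_i$ to $y_j$ of
length at most $\xi_3+2M+3$ avoids the layer $b_2$ and has at most $\xi_3+1$
horizontal steps. These are of types $\alpha_1,\alpha_2,\beta_1$, except for at
most one of type $\pm\gamma_l$. Hence $\xi_2\ge-2$, that is, $i<j$. This proves
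the claim.

Fix $z\in\Theta\times\{0\}$. By~\eqref{eq:norm}, the integers $d(z,x_i)-3i$ and
$d(z,y_i)-3i$ are bounded, so both are constant along a subsequence. Along it,
$\gp{x_i}{y_j}_z$ has a constant value $k'$ for $i\ge j$, and the value $k'+2$
for $i<j$. This is an infinite $k'$-ladder.
\end{proof}

A standard Bass--Serre construction turns periodic graphs into Cayley graphs.

\begin{Lem}\label{Lem:free}
Let $Y$ be a periodic graph, and let $\Gam$ be the free product of $\Lam$ with
a free group of rank $|\Theta|-1$. There is a finite generating set $S$ such
that $Y$ embeds isometrically in $\Gam_S$ and the following holds for every
$k$. If $\cC_j(z)$ is finite for all $j\le k$ and $z\in Y$, then the same is
true in $\Gam_S$.
\end{Lem}

\begin{proof}
Fix $o\in\Theta$. Let $t_o:=1$, and let the $t_p$, $p\ne o$, be a basis of the
free factor. Let $S$ consist of the elements $t_p^{-1}t_q$ for adjacent $p,q$
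and $t_p^{-1}\tau t_p$ for $\tau\in T_p$. It generates $\Gam$, and
$(p,\xi)\mapsto\xi t_p$ maps $Y$ injectively to a subgraph of the Cayley graph.
The left translates of this subgraph, indexed by $\Gam/\Lam$, will be called
{\em pieces}. Every edge lies in a piece, and a vertex $g$ lies in the pieces
indexed by $gt_p^{-1}\Lam$, $p\in\Theta$. The incidence graph of vertices and
pieces is therefore a tree. It is the Bass--Serre tree of the graph of groups
with two vertex groups, $1$ and $\Lam$, and one edge for each $p\in\Theta$.

Consequently every piece $B$ is isometrically embedded, and every vertex $x$
has a unique nearest point $\pi_Bx$ in $B$. Moreover
$d(x,y)=\sum_Bd(\pi_Bx,\pi_By)$, and so
\[
\gp xy_z=\sum_B\gp{\pi_Bx}{\pi_By}_{\pi_Bz}.
\]
Let $\cB$ be the finite set of pieces that meet the ball $B(z,k)$. Suppose that
a piece $B\notin\cB$ contributes to the sum. Then $\pi_Bx$ and $\pi_By$ differ
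from $v:=\pi_Bz$, so $v$ separates $z$ from both $x$ and $y$, and $d(z,v)>k$.
Each piece $B'$ crossed by a geodesic from $z$ to $v$ then contributes
$2d(\pi_{B'}z,\pi_{B'}v)$. The first $k+1$ edges of this geodesic lie in pieces
of $\cB$, so the sum over $\cB$ already exceeds $k$. Hence
$\min\{\gp xy_z,k+1\}$ can always be computed from the sum over $\cB$. The
cones $C_j(x,z)$, $j\le k$, are thus determined by the cones
$C_j(\pi_Bx,\pi_Bz)$ in $B$, for $j\le k$ and $B\in\cB$.
\end{proof}


\section{Proofs of the main results}\label{Sect:proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:proper}]
As the metric is integer valued, the function $K$ of
Proposition~\ref{Prop:ball} takes finitely many values, and so does
$\vartheta$. Thus $(X,\vartheta)$ is totally bounded if and only if the
relation $\vartheta(x,x')=0$ has finitely many classes. This relation says that
$C_k(x,z)=C_k(x',z)$ for all $k<2r$. The first assertion follows, and with it
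the equivalence of~(1) and~(2).

Assume~(1). By Lemma~\ref{Lem:cells} the rank is bounded on bounded sets. By
Theorem~\ref{Thm:lang}, $\E X$ is a polyhedral complex whose cells have the
stated properties. If a cell meets $B_r$, then its relative interior meets
$B_{r+1}$, so it equals $P(g)$ for some $g\in B_{r+1}$. By
Lemma~\ref{Lem:cells} there are finitely many such cells. This gives~(3).
Finally, (3) implies that $\E X$ is locally compact. Being complete and
geodesic, it is then proper by the Hopf--Rinow
theorem~\cite[Proposition~I.3.7]{BriH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:ladder}]
If~(1) holds, then the rank is bounded on every $B_r\cap\Ex X$ by
Lemma~\ref{Lem:to-ladder}. Theorem~\ref{Thm:lang} gives~(2) and the last
assertion. Conversely, every $f\in\Ex X$ of finite rank lies in the relative
interior of a cell of dimension $\rk(f)$. So~(2) implies that $\Ex X=\E X$ and
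that the rank is bounded on bounded sets. By~\eqref{eq:values} and
Lemma~\ref{Lem:from-ladder}(1), there cannot be arbitrarily long $k$-ladders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:groups}]
The defect of a concatenation of words $v,w$ is
\[
\df(vw)=\df(v)+\df(w)+\gp{\bar v^{-1}}{\bar w}_1.
\]
A language $\cL$ is regular if and only if there are finitely many sets
$\{w:vw\in\cL\}$ as $v$ varies (Myhill--Nerode). For $\cL=\cL_k$, this set is
determined by $\min\{\df(v),k+1\}$ and the cones $C_j(\bar v^{-1},1)$,
$j\le k$. Conversely, if $v$ is geodesic, then the geodesic words in this set
represent exactly the elements of $C_k(\bar v^{-1},1)$. Hence
$\cL_0,\dots,\cL_k$ are regular if and only if $\cC_0(1),\dots,\cC_k(1)$ are
finite. The first two assertions now follow from Theorem~\ref{Thm:proper}.

The rest is as in~\cite[Section~6]{Lan}. The group acts isometrically on the
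hull by translating functions, and this action is affine and permutes the
cells. It is proper because $\e$ is an equivariant isometric embedding. An
element that preserves a simplex of the barycentric subdivision fixes it
pointwise, and by local finiteness the metric topology is the CW topology.
By~\cite[Proposition~1.2]{Lan}, a group of isometries of an injective space
with bounded orbits has a non-empty contractible fixed point set. This applies
to the finite subgroups of $\Gam$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}]
Choose $M$ with $2M-1\ge k$, and apply Lemma~\ref{Lem:free} to $Y_M$. By
Proposition~\ref{Prop:ym} and Lemma~\ref{Lem:pump}, the sets
$\cC_0(1),\dots,\cC_k(1)$ of the resulting group $\Gam_S$ are finite. So
$\cL_0,\dots,\cL_k$ are regular. On the other hand, $\Gam_S$ contains an
infinite ladder, so $\E{\Gam_S}$ contains an isometric copy of $\Sigma_\infty$
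by Lemma~\ref{Lem:from-ladder}(2). This convex set contains simplices of every
dimension, as well as the points $(1,\dots,1,0,0,\dots)$ at mutual
distance~$1$. Every neighborhood of one of its points contains a homothetic
copy of it. Such a neighborhood is therefore neither compact nor finite
dimensional.
\end{proof}

Recall that $\Gam_S$ has the {\em FFT property} if there is a constant $\kappa$
such that every non-geodesic path is asynchronously $\kappa$-fellow travelled
by a shorter path with the same endpoints. A geodesic followed by an edge
becomes geodesic after at most two such replacements. So intervals are then
$2\kappa$-stable (compare~\cite[Remark~5.9]{Lan}).

\begin{proof}[Proof of Theorem~\ref{Thm:dim}]
Let $G:=F_2\times F_2\times\Z$, and let $|u|$ denote the length of $u\in F_2$
with respect to a basis. For $g=(u,v,m)\in G$ put
$\|g\|:=\max\{|u|,|v|,|m|\}$, and let $Q:=\{g:\|g\|\le1\}$. Call a letter
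$(s,s',m)\in Q$ {\em rigid} if $s=s'\ne1$, and {\em forbidden} if in addition
$m=0$. Let $S_0$ be obtained from $Q$ by removing the identity and the four
forbidden letters. On $\Gam=G\times\Z$ we take the generating set
$S:=(S_0\times\{0\})\cup\{(1,\pm1)\}$.

We first show how to remove forbidden letters. Call a word over $Q$ {\em good}
if it has a non-rigid letter or an even number of forbidden letters. In a good
word, replace the last coordinates of the forbidden letters alternately by
$\eps$ and $-\eps$, where $\eps=\pm1$. If their number is odd, pick a non-rigid
letter, with last coordinate $m_0$ say, choose $\eps$ such that
$|m_0-\eps|\le1$, and replace $m_0$ by $m_0-\eps$. The result is a word over
$S_0\cup\{1\}$ of the same length that represents the same element. Each prefix
has changed only in the last coordinate, by at most~$2$.

Call $g=(u,v,m)$ {\em exceptional} if $u=v$, $|u|=\|g\|$, and $m\not\equiv|u|$
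modulo~$2$. We claim that the word length with respect to $S_0$ is
\begin{equation}\label{eq:length}
|g|_{S_0}=\begin{cases}
\|g\|+1 & \text{if $g$ is exceptional,}\\
\|g\| & \text{otherwise.}
\end{cases}
\end{equation}
Clearly $|g|_{S_0}\ge\|g\|$. Spell each coordinate of $g$ geodesically and pad
with trivial letters, to get a word over $Q$ of length $\|g\|$. If all its
letters are rigid, then $u=v$ and $|u|=\|g\|$, and the number of forbidden
letters has the parity of $|u|-m$. So the word is good unless $g$ is
exceptional. In that case it becomes good when we append the identity. Finally,
a word over $S_0$ of length $|u|$ for $(u,u,m)$ consists of rigid letters with
last coordinate $\pm1$, which forces $m\equiv|u|$. This
proves~\eqref{eq:length}.

Next we verify the FFT property. Let a word over $S_0$ of length
$n>|g|_{S_0}$ represent $g=(u,v,m)$. In each of the three coordinates it traces
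a path in a tree, and since $n>\|g\|$ this path pauses or backtracks somewhere.
In each coordinate, delete one pause or replace one backtrack by a single
pause. This gives a word over $Q$ of length $n-1$ for $g$, whose prefixes are
uniformly close to the original ones.

Suppose that the new word is not good. Then all its letters are rigid, $u=v$,
and $m\not\equiv n-1\equiv|u|$. If $n-1=|u|$, then $g$ is exceptional and
$|g|_{S_0}=n$, a contradiction. So $n-1>|u|$, and there are consecutive letters
$(s,s,m_1)$ and $(s^{-1},s^{-1},m_2)$. Replacing them by $(1,1,m_1)$ and
$(1,1,m_2)$ makes the word good. In either case we can now remove the forbidden
letters. We obtain a word over $S_0\cup\{1\}$ of length $n-1$ for $g$ that
synchronously fellow travels the original word, with a uniform constant.

If a word over $S$ is not geodesic, then its subsequence of letters from $G$ or
its subsequence of letters from the last factor is not geodesic. In the first
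case we substitute the shorter word just constructed, letter by letter. In the
second we delete two inverse letters that are consecutive in the subsequence.
Hence $\Gam_S$ has the FFT property.

It remains to find the cubes. Let $L$ be odd, and let $W$ be the set of the
$4\cdot3^{L-1}$ elements of $F_2$ of length $L$. For $w\in W$ put
\[
x_w:=(w^{-1},1,0,0),\qquad y_w:=(1,w,0,L+1),
\]
and let $Z$ be the set of these points. The element $(w,w',0)$ is exceptional
exactly when $w=w'$. So~\eqref{eq:length} gives
\[
d_S(x_w,y_{w'})=\begin{cases}
2L+2 & \text{if $w=w'$,}\\
2L+1 & \text{if $w\ne w'$,}
\end{cases}
\]
whereas $d_S(x_w,x_{w'})\le2L$ and $d_S(y_w,y_{w'})\le2L$. For
$t\in[-\frac12,\frac12]^W$ define
\[
g_t(x_w):=L+1+t_w,\qquad g_t(y_w):=L+1-t_w.
\]
The sum of any two values of $g_t$ is at least $2L+1$, and
$g_t(x_w)+g_t(y_w)=d_S(x_w,y_w)$. Hence $g_t\in\E Z$, and $t\mapsto g_t$ is an
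isometric embedding of the cube. Compose it with the embedding $h$ of
Proposition~\ref{Prop:sub}. For a fixed $w$ we have
$\|h(g_t)-\e(x_w)\|_\infty=g_t(x_w)\le L+\frac32$. Translating by $x_w^{-1}$
completes the proof.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Bis}
K.~Biswas, Quasi-metric antipodal spaces and maximal Gromov hyperbolic spaces,
arXiv:2109.03725.

\bibitem{BriH}
M.~R.~Bridson, A.~Haefliger, Metric Spaces of Non-Positive Curvature,
Springer, 1999.

\bibitem{Can}
J.~W.~Cannon, The combinatorial structure of cocompact discrete hyperbolic
groups, Geom. Dedicata 16 (1984), 123--148.

\bibitem{CCGHO}
J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai, D.~Osajda, Helly groups,
Geom. Topol. 29 (2025), 1--70.

\bibitem{Dre}
A.~W.~M.~Dress, Trees, tight extensions of metric spaces, and the cohomological
dimension of certain groups: a note on combinatorial properties of metric
spaces, Adv. Math. 53 (1984), 321--402.

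\bibitem{Eld}
M.~Elder, Regular geodesic languages and the falsification by fellow traveler
property, Algebr. Geom. Topol. 5 (2005), 129--134.

\bibitem{Hae}
T.~Haettel, Group actions on injective spaces and Helly graphs,
arXiv:2307.00414.

\bibitem{HolR}
D.~F.~Holt, S.~Rees, Regularity of quasigeodesics in a hyperbolic group,
Internat. J. Algebra Comput. 13 (2003), 585--596.

\bibitem{HugNS}
S.~Hughes, P.~S.~Nairne, D.~Spriano, Regularity of quasigeodesics characterises
hyperbolicity, arXiv:2205.08573.

\bibitem{Isb}
J.~R.~Isbell, Six theorems about injective metric spaces, Comment. Math. Helv.
39 (1964), 65--76.

\bibitem{Lan}
U.~Lang, Injective hulls of certain discrete metric spaces and groups,
J. Topol. Anal. 5 (2013), 297--331; arXiv:1107.5971.

\bibitem{NeuS}
W.~D.~Neumann, M.~Shapiro, Automatic structures, rational growth, and
geometrically finite hyperbolic groups, Invent. Math. 120 (1995), 259--287.

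\end{thebibliography}

\end{document}
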